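\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\vol}{vol}
\newcommand{\rodPack}{\mathtt{rodPack}}
\newcommand{\blockPack}{\mathtt{blockPack}}

\title{Tight Approximation Algorithms for\\ Skewed Bin Packing in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In \emph{$d$-dimensional bin packing}, axis-parallel boxes must be packed into as few unit cubes as possible. For $d\ge2$ the problem has no asymptotic approximation scheme (APTAS) unless $\mathrm{P}=\mathrm{NP}$. A box is \emph{$\delta$-skewed} if at most one of its sides exceeds $\delta$. For $d=2$ and small $\delta$, Khan and Sharma gave an APTAS for skewed items. They also showed that guillotine cuts cost a factor of $4/3$ on such items, the value that Bansal and Khan conjectured for all rectangles.

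We prove both results in every fixed dimension. Our APTAS does not enlarge the bins. It applies whenever the large sides of the items form a bounded number of chains in the dominance order, so it also covers hypercubes and their mixtures with skewed boxes.

In the plane we obtain the asymptotic ratio $1+11\sqrt a$ for all rectangles of area at most $a$. Hence $\delta=\Theta(\eps^2)$ suffices for ratio $1+\eps$, whereas the earlier scheme needs $1/\delta$ to be a tower of height $\Theta(1/\eps)$. Finally, we show that the conjecture of Bansal and Khan is equivalent to its restriction to large rectangles. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

An instance of $d$-dimensional bin packing ($d$BP) is a set $I$ of $n$ boxes, called \emph{items}. Item $i$ has side $s_k(i)\in(0,1]$ along axis $k$. The items must be translated into unit cubes, called \emph{bins}, so that their interiors are disjoint. We write $\opt(I)$ for the smallest possible number of bins. The dimension $d$ is a constant throughout.

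The \emph{asymptotic approximation ratio} (AAR) of an algorithm $\mathcal A$ is
\[
\limsup_{m\to\infty}\ \sup_{I:\,\opt(I)=m}\mathcal A(I)/m .
\]
An APTAS achieves AAR $1+\eps$ in polynomial time for every fixed $\eps>0$. There is an APTAS for $d=1$~\cite{FL}, and none for $d\ge2$ unless $\mathrm P=\mathrm{NP}$~\cite{BCKS,CC}. Caprara~\cite{Cap} obtained AAR $T_\infty^{d-1}+\eps$, where $T_\infty\approx1.691$. For $d=2$ this was improved to $1.5+\eps$~\cite{JP} and then to $1.406$~\cite{BK}. For $d=3$ it was improved to $2.54$~\cite{KKR}.

A packed bin is \emph{guillotinable} if it can be divided into pieces with at most one item each by recursive end-to-end cuts, each orthogonal to an axis and avoiding the interiors of the items. Let $\opt_g(I)$ be the smallest number of guillotinable bins that hold $I$. The \emph{asymptotic price of guillotinability} (APoG) of a class of instances is the above limit with $\opt_g$ in place of $\mathcal A$. In the plane, $\opt_g$ has an APTAS~\cite{BLS} and the APoG lies between $4/3$ and $T_\infty$. Bansal and Khan~\cite{BK} conjectured that it is $4/3$.

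Call an item \emph{$\delta$-skewed} if at most one of its sides exceeds $\delta$. Khan and Sharma~\cite{KS} proved that $\delta$-skewed rectangles have APoG $4/3+O(\delta)$. They also gave an algorithm with AAR $1+\eps$ for such rectangles when $\delta$ is small enough. Their work leaves two natural questions.

The first is what happens for $d\ge3$. Bansal, Correa, Kenyon and Sviridenko~\cite{BCKS} named boxes that are long in one direction and short in the other two as an obstacle to extending planar techniques; see also~\cite{JKKST}. Such boxes can interlock at arbitrarily fine scales. For example, layers parallel to the first axis can alternate with layers parallel to the second, while boxes parallel to the third axis pass through both. A bin then need not split into a few regions that each hold items of one orientation, and the planar scheme rests on such a split.

The second question is how skewed the items have to be. In~\cite{KS}, $1/\delta$ is obtained by iterating an exponential function $\Theta(1/\eps)$ times.

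\subsection{Related Works}

Hypercubes admit an APTAS in every fixed dimension, and arbitrary rectangles can be packed into $\opt(I)$ slightly enlarged bins~\cite{BCKS}. Dell'Arriva, Silva and Miyazawa~\cite{DSM} recently gave an APTAS for fat objects that form a bounded number of chains under containment. Skewed boxes are not fat, and they do not form few containment chains. A structural lemma for the plane that discards only a small area appears in~\cite{BCJPS}. For three-dimensional strip packing, Jansen and Pr\"adel~\cite{JP3} obtained AAR $3/2+\eps$. See~\cite{CKPT} for a survey.

\subsection{Our Contributions}

Below, $O(\cdot)$ may hide factors that depend on $d$. The notation $O_\eps(\cdot)$ may also hide the other fixed parameters of the statement. Running times count arithmetic operations.

We first show that the price of guillotine cuts for skewed boxes is the same in all dimensions.

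\begin{theorem}\label{thm:guill}
Let $d\ge2$ and $0<\delta\le\eps\le1$. The algorithm $\rodPack$ packs any $\delta$-skewed instance $I$ into $(4/3+O(\eps))\opt(I)+O_\eps(1)$ guillotinable bins in time $O_\eps(n\log n)$. The APoG of $\delta$-skewed boxes lies between $4/3$ and $4/3+O(\delta)$.
\end{theorem}

Our main result is an approximation scheme. A \emph{$\delta$-chain} is a set of items whose sides exceed $\delta$ on exactly the same axes, and which is totally ordered by coordinatewise comparison on those axes. The \emph{$\delta$-width} of $I$ is the least number of $\delta$-chains that partition $I$. Thus $\delta$-skewed instances have $\delta$-width at most $d+1$, and sets of hypercubes have $\delta$-width at most $2$.

\begin{theorem}\label{thm:aptas}
For all $d,w\ge1$ and $\eps>0$ there is a $\delta>0$ such that the polynomial-time algorithm $\blockPack$ packs every instance $I$ of $\delta$-width at most $w$ into $(1+\eps)\opt(I)+O_\eps(1)$ bins. On $\delta$-skewed instances its running time is $O_\eps(n\log n)$.
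\end{theorem}

This is tight in the number of large sides. If two sides may exceed $\delta$, then there is no APTAS for any $d\ge2$ and any $\delta>0$, unless $\mathrm P=\mathrm{NP}$ (Appendix~\ref{app:lb}).

In the plane, the dependence of $\delta$ on $\eps$ can be made polynomial. Moreover, only the areas of the items matter.

\begin{theorem}\label{thm:area}
For every fixed $a>0$ there is a polynomial-time algorithm with AAR at most $1+11\sqrt a$ for rectangles of area at most $a$. In particular, $\delta$-skewed rectangles admit AAR $1+11\sqrt\delta$.
\end{theorem}

Khan and Sharma suggest that further progress in the plane should concentrate on large items. We prove that nothing is lost by doing so. A rectangle is \emph{$\eta$-large} if both its sides are at least $\eta$.

\begin{theorem}\label{thm:reduce}
The APoG of all rectangles is the supremum over $\eta>0$ of the APoG of $\eta$-large rectangles. If $\eta$-large rectangles admit AAR $\alpha$ in polynomial time for every fixed $\eta$, then all rectangles admit AAR $\alpha+\eps$ in polynomial time for every fixed $\eps>0$.
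\end{theorem}

We do not settle the conjecture of Bansal and Khan, and we do not improve the ratio $1.406$ for arbitrary rectangles.

Theorem~\ref{thm:guill} extends the greedy algorithm of~\cite{KS} from two directions to $d$. The proof of Theorem~\ref{thm:aptas} adapts the discretization step of~\cite{KS}. It then replaces their decomposition into compartments by \emph{sampling}: we choose a constant number of random coordinates on each axis and thicken whatever they hit. This gives a packing of constant complexity, however the items interlock. The idea is modelled on sampling from dense graphs~\cite{GGR}. Theorem~\ref{thm:area} uses a discrete length--area argument, as in~\cite{Sch}, to free a narrow strip in each bin. The rounding that exploits such a strip is due to Jansen and Pr\"adel~\cite{JP}.

Section~\ref{sec:guill} treats guillotinable packings, Section~\ref{sec:aptas} gives the approximation scheme, and Section~\ref{sec:plane} treats the plane.

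\section{Preliminaries}\label{sec:prelim}

Let $v(I)$ be the total volume of $I$, so that $v(I)\le\opt(I)$.

\medskip\noindent\textbf{Packing in Layers:}
The next two lemmas are standard extensions of Next-Fit Decreasing Height (NFDH)~\cite{CGJT}. They are proved in Appendix~\ref{app:layers}. Both algorithms run in time $O(n\log n)$ and produce guillotinable packings.

\begin{lemma}\label{lem:fill}
Let $B$ be a $q$-dimensional box with sides at most $1$, where $q\ge1$. Given a list of $q$-dimensional items with sides at most $\mu\le1$, we can pack a prefix of the list into $B$ so that either the list is exhausted or the empty volume is at most $(2q+1)\mu$.
\end{lemma}

\begin{lemma}\label{lem:vol}
Any set $I$ of items can be packed into at most $7^d(v(I)+1)$ bins.
\end{lemma}

\noindent\textbf{Types and Linear Grouping:}
A \emph{type} $\theta$ specifies a set of \emph{fixed} axes and a length for each of them. The other axes are \emph{free}. A box of type $\theta$ has the specified sides on the fixed axes and arbitrary sides on the free ones. Its \emph{cross-section} is the product of its free sides, or $1$ if there are none. Types are labels, so two types may specify the same lengths.

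The following form of linear grouping~\cite{FL,KR} is proved in Appendix~\ref{app:group}.

\begin{lemma}\label{lem:group}
Let $I'\subseteq I$ be partitioned into $h$ classes. Suppose that each class $J$ has a set $S_J$ of axes on which its items have sides at least $\lambda$ and are totally ordered coordinatewise. Let $r'=h\lceil1/(\eps\lambda^d)\rceil$. In time $O(n\log n)$ we can discard items of $I'$ of total volume at most $\eps v(I)+r'$, and enlarge the sides on $S_J$ of the remaining items of each class $J$, so that the following hold.
\begin{enumerate}
\item[(a)] The enlarged items have at most $r'$ types, and those from class $J$ have fixed axes $S_J$. We write $V_\theta$ for the total volume of the enlarged items of type $\theta$.
\item[(b)] There is a packing into $\opt(I)$ bins of $I\setminus I'$ together with boxes of these types, in which the boxes of each type $\theta$ have total volume at least $V_\theta$.
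\end{enumerate}
\end{lemma}

\section{Guillotinable Packing of Skewed Boxes}\label{sec:guill}

\subsection{Packing With Slicing}

A \emph{$k$-rod} has a length in $(1/2,1]$ along axis $k$ and a cross-section $c>0$. We may slice it into pieces of the same length whose cross-sections sum to $c$. A piece of cross-section $c'\le1$ is placed as a box with side $c'$ on one axis other than $k$, and side $1$ on the remaining $d-2$ axes.

For each $k$ we are given a list of $k$-rods, sorted by non-increasing length. Let $A_k$ be its total cross-section, and let $R_k$ be the cross-section not yet packed. While at least two lists have $R_k\ge1$, we perform the following round.
\begin{enumerate}
\item Let the \emph{primary} axis $k$ and the \emph{secondary} axis $k'$ have the largest and the second largest remaining cross-section. Let $\ell$ be the length of the first remaining $k$-rod.
\item Open a bin and cut it orthogonally to axis $k$ into slabs of thickness $\ell$ and $1-\ell$.
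\item Put a prefix of list $k$ of cross-section $1$ into the first slab, side by side along axis $k'$. Put a prefix of list $k'$ of cross-section $1-\ell$ into the second slab, side by side along axis $k$.
\end{enumerate}
Afterwards, each list is finished separately in $\lceil R_k\rceil$ bins.

Each bin slices at most two rods. Guillotine cuts separate the pieces. They also divide the empty space into boxes, at most one for each piece and one more for each bin.

\begin{lemma}\label{lem:greedy}
If the rods have total volume $V$, this uses at most $\max(A_1,\dots,A_d,\,4V/3)+2d+1$ bins.
\end{lemma}

\begin{proof}
Let $m_0$ be the number of rounds. Fix an axis $k$. Let $\ell_1\ge\dots\ge\ell_p$ be the values of $\ell$ in the rounds where $k$ is primary, and put $\ell_{p+1}=1/2$. In the $j$th of these rounds, the first slab receives volume at least $\ell_{j+1}$ and the second at least $(1-\ell_j)/2$. Now
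\[
\ell_{j+1}+\frac{1-\ell_j}{2}=(\ell_{j+1}-\ell_j)+\frac{1+\ell_j}{2}\ge(\ell_{j+1}-\ell_j)+\frac34 .
\]
So these rounds pack volume at least $3p/4-1/2$. Summing over $k$ gives $m_0\le4V/3+2d/3$.

Let $k^*$ have the largest remaining cross-section after the last round. Every other list then has $R_k<1$ and needs at most one more bin. If $k^*$ was primary in every round, the total is at most $\lceil A_{k^*}\rceil+d-1$.

Otherwise consider $D=R_{k^*}-\max_{k\ne k^*}R_k$. A round in which $k^*$ is not primary starts with $D\le0$ and so ends with $D\le1$. A round in which $k^*$ is primary does not increase $D$. Hence $D\le1$ at the end, so $R_{k^*}<2$, and the total is at most $m_0+d+1$.
\end{proof}

\subsection{The $\rodPack$ Algorithm}

\noindent\textbf{A. Item Classification and Rounding.}
An item is \emph{small} if all its sides are at most $\eps$. Let $I_{\rm sm}$ be the set of small items. Every other item has one side above $\eps$, and its other sides are at most $\delta$. We classify these items by their long axis and apply Lemma~\ref{lem:group} with $\lambda=\eps$. Let $t_\theta$ be the length of type $\theta$, and put $V=\sum_\theta V_\theta$. By part (b) of that lemma,
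\begin{equation}\label{eq:vol}
V+v(I_{\rm sm})\le\opt(I).
\end{equation}

\noindent\textbf{B. Creating Rods.}
This step follows Kenyon and R\'emila~\cite{KR}. Fix an axis $k$. A \emph{pattern} $P$ gives a multiplicity $P_\theta\in\mathbb Z_{\ge0}$ to each type with fixed axis $k$, so that its length $\sum_\theta P_\theta t_\theta$ lies in $(0,1]$. There are $O_\eps(1)$ patterns. We compute an optimal basic solution of
\[
\min\sum_Px_P\quad\text{subject to}\quad\sum_PP_\theta t_\theta x_P=V_\theta\ \text{ for all these types }\theta,\qquad x\ge0 .
\]

The optimum $A_k$ is at most $\opt(I)$. To see this, take the packing of Lemma~\ref{lem:group}(b). Let $x_P$ be the measure of the lines parallel to axis $k$ that meet the pattern $P$, summed over all bins. This satisfies the constraints with $\ge$, and passing to sub-patterns gives equality.

Every pattern in use is longer than $1/2$. Otherwise we could double it and halve its variable. So each positive $x_P$ defines a $k$-rod of cross-section $x_P$. Over all axes there are at most $r'$ rods, and their total volume is $V$.

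\medskip\noindent\textbf{C. Packing Rods Into Bins.}
We pack the rods by Lemma~\ref{lem:greedy}. If necessary, we add empty bins so that the number $m$ of bins is at least $V+v(I_{\rm sm})$. By~\eqref{eq:vol}, $m\le\frac43\opt(I)+2d+1$. There are at most $r'+2m$ pieces and at most $r'+3m$ empty boxes.

\medskip\noindent\textbf{D. Packing Items Into Containers.}
Cut each piece along its length according to its pattern. This gives $P_\theta$ \emph{containers} of length $t_\theta$ for each type $\theta$. We fill these containers one after another with items of type $\theta$, applying Lemma~\ref{lem:fill} to the $(d-1)$-dimensional cross-sections. We fill the empty boxes with small items by the same lemma. All items that remain, including the discarded ones, go into new bins by Lemma~\ref{lem:vol}.

\begin{proof}[Proof of Theorem~\ref{thm:guill}]
All bins are guillotinable, and the running time is dominated by sorting.

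The containers of type $\theta$ have the same total cross-section as the enlarged items of that type. If some of these items remain, each container has unused cross-section at most $(2d-1)\delta$. The containers of one piece have total length at most $1$. So the remaining items of all types have volume at most $(2d-1)\delta(r'+2m)$.

The empty boxes have total volume $m-V\ge v(I_{\rm sm})$. So the remaining small items have volume at most $(2d+1)\eps(r'+3m)$.

Together with the discarded items, this is $O(\eps)\opt(I)+O_\eps(1)$, and Lemma~\ref{lem:vol} gives the claimed number of bins. Taking $\eps=\delta$ gives the upper bound on the APoG. The lower bound is proved in Appendix~\ref{app:lb}.
\end{proof}

\section{Almost-Optimal Bin Packing of Skewed Boxes}\label{sec:aptas}

Assume that $1/\eps$ is an integer. We describe $\blockPack$ and show that its AAR is $1+O(\eps)$. Rescaling $\eps$ then gives Theorem~\ref{thm:aptas}. The algorithm has three steps.
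\begin{enumerate}
\item Discard a few items and round the large sides of the others to $O_\eps(1)$ types.
\item Use a linear program to pack standard boxes of these types, called \emph{blocks}.
\item Fill the blocks with items, and pack what remains by volume.
\end{enumerate}

\subsection{Classifying and Rounding Items}\label{sec:round}

For $\lambda$ with $1/\lambda\in\mathbb N$, define
\[
r=\frac{(d+1)w}{\eps\lambda^d}+\frac1{\lambda^d},\qquad
M=2\Big(\frac{3rd}{\eps}\Big)^{1/\lambda},\qquad
\eta=\frac{\eps}{dM},\qquad
f(\lambda)=\frac{\eps\eta}{3d}.
\]
Then $1/\eta$ and $1/f(\lambda)$ are integers, and $f(\lambda)<\eta\le\min(\lambda,\eps)$. Put $\lambda_0=1/2$, $\lambda_{t+1}=f(\lambda_t)$ and $\delta=\lambda_{d/\eps}$.

An item has sides in at most $d$ of the $d/\eps$ ranges $(\lambda_{t+1},\lambda_t]$. So for some $t$, the items with a side in this range have volume at most $\eps v(I)$. We discard them and set $\lambda=\lambda_t$ and $\mu=f(\lambda)$. From now on $r$, $M$ and $\eta$ refer to this $\lambda$. Each remaining side is \emph{long} (above $\lambda$) or \emph{thin} (at most $\mu$).

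Partition $I$ into at most $w$ $\delta$-chains. This is immediate for skewed instances, and in general it can be done by bipartite matching. Since $\lambda\ge\delta$, the set of long axes changes monotonically along a chain. So the remaining items of a chain split into at most $d+1$ classes, each with a common set of long axes. We apply Lemma~\ref{lem:group} to these classes, with the long axes as fixed axes. In total we have discarded volume at most $2\eps\opt(I)+r$.

For use in Section~\ref{sec:plane}, we also allow the items whose sides are all long to be declared \emph{exact}. Exact items are left out of the classes and are not rounded. A bin holds at most $\lambda^{-d}$ of them. In this section there are no exact items.

\subsection{Structural Theorem}

A \emph{block} of type $\theta$ is a box of type $\theta$ all of whose free sides equal $\eta$. Suppose that a packing contains blocks of type $\theta$ of total volume $B_\theta$, for each $\theta$. Its \emph{deficit} is $\sum_\theta\max(V_\theta-B_\theta,0)$.

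\begin{theorem}\label{thm:struct}
There is a packing into $\opt(I)$ bins of all exact items together with some blocks, whose deficit is at most $3\eps\opt(I)+r^2/\eps$.
\end{theorem}

We first work in a single bin. Its boxes have at most $r$ types, and all fixed sides exceed $\lambda$. We may cut a box orthogonally to a free axis, and both parts keep its type.

\begin{lemma}[Discretization]\label{lem:disc}
By cutting boxes orthogonally to free axes, deleting parts of total volume at most $\eps$, and translating boxes, we can obtain a packing with the following property. Each axis $k$ is divided into at most $M$ intervals, called \emph{cells}, and every box for which $k$ is fixed projects onto a union of cells. No box without free axes is deleted.
\end{lemma}

\begin{proof}
We treat the axes one at a time. The treatment of axis $k$ changes no other coordinate, so it preserves what was achieved on earlier axes. Call a box \emph{rigid} if $k$ is fixed for it, and \emph{soft} otherwise. The words left, right and endpoint refer to axis $k$. Put $\eps'=\eps/d$.

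We process the zones $[j\lambda,(j+1)\lambda)$ for $j=0,\dots,1/\lambda-1$ in order. Suppose that the rigid boxes starting before zone $j$ have $n_j$ distinct left endpoints, and put $N_j=1+rn_j$. Their right endpoints divide zone $j$ into at most $N_j$ intervals $[p,q)$. No rigid box ends in an open interval $(p,q)$, because a rigid box that starts in zone $j$ or later ends beyond zone $j$.

Let $\gamma=\eps'\lambda/N_j$. In every interval $[p,q)$ we do the following.
\begin{itemize}
\item Cut the soft boxes at $p$, at $\min(p+\gamma,q)$ and at $q$.
\item Delete the soft parts between $p$ and $\min(p+\gamma,q)$. Move the other soft parts in $[p,q]$ to the left by $\gamma$.
\item Move each rigid box that starts in $[p,q)$ to the left, until it starts at a point of $p+\gamma\mathbb Z$. It moves by less than $\gamma$.
\end{itemize}

We check that no overlap arises. Let $X$ lie to the left of $Y$, and let their projections overlap on all other axes. Boxes only move left, so we may assume that $Y$ moves. Then $Y$ starts in some $[p,q)$, and it still starts at or after $p$ once it has moved. If $X$ ends at or before $p$, they remain disjoint. Otherwise $X$ ends in $(p,q)$. So $X$ is a soft part and moves by exactly $\gamma$, while $Y$ moves by at most $\gamma$.

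Zone $j$ loses volume at most $N_j\gamma=\eps'\lambda$, so the axis loses at most $\eps'$. The rigid boxes starting in zone $j$ now have at most $\lambda/\gamma+N_j=N_j(1/\eps'+1)$ left endpoints. They are not moved again along this axis. Therefore
\[
N_{j+1}\le N_j\big(1+r(1/\eps'+1)\big)\le N_j\cdot 3r/\eps' .
\]
Since $N_0=1$, the endpoints of all rigid boxes divide the axis into at most $2N_{1/\lambda}\le M$ cells.
\end{proof}

After Lemma~\ref{lem:disc}, the boxes may still interlock in an arbitrarily complicated way along their free axes. The next lemma removes this complexity.

\begin{lemma}[Sampling]\label{lem:sample}
Given a packing as in Lemma~\ref{lem:disc}, there is a random packing of blocks into one bin with the following properties. For each type, the expected volume of its blocks is at most the volume of its boxes. These differences sum to at most $\eps$ over all types. Every box without free axes is kept as a block.
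\end{lemma}

\begin{proof}
In every cell $Z$ of every axis, place $\lfloor|Z|/\eta\rfloor$ intervals of length $\eta$ with disjoint interiors. We call them \emph{slots}. For each slot, draw a \emph{sample point} uniformly from the interior of its whole cell. All points are drawn independently.

Let $X=X_1\times\dots\times X_d$ be a box, and let $F$ be its set of free axes. Consider every way of choosing, for each $k\in F$, a slot on axis $k$ whose sample point lies in the interior of $X_k$. Each choice gives one block of the type of $X$. This block projects onto the chosen slot for $k\in F$, and onto $X_k$ for $k\notin F$. If $F=\emptyset$, the only block is $X$ itself.

Suppose that a block from $X$ and a block from $Y$ have intersecting interiors. We claim that the interiors of $X_k$ and $Y_k$ intersect for every $k$.
\begin{itemize}
\item If $k$ is fixed for both boxes, the blocks project onto $X_k$ and $Y_k$, so the claim is immediate.
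\item If $k$ is free for both, the blocks use the same slot. Its sample point lies in both interiors.
\item If $k$ is fixed for $X$ and free for $Y$, the slot used for $Y$ overlaps $X_k$. Since $X_k$ is a union of cells, it contains the whole cell of this slot. Again the sample point lies in both interiors. The remaining case is symmetric.
\end{itemize}
Hence $X=Y$. The two blocks then use the same slots and are the same block. So the blocks form a packing.

For $x$ in a cell $Z$ of axis $k$, put $\rho_k(x)=\eta\lfloor|Z|/\eta\rfloor/|Z|$. Then $0\le\rho_k\le1$ and $\int_0^1(1-\rho_k)\le M\eta=\eps/d$. The slots on axis $k$ whose sample points lie in $X_k$ have expected total length $\int_{X_k}\rho_k$. The axes are independent, so the blocks from $X$ have expected volume
\[
\int_X\ \prod_{k\in F}\rho_k(x_k)\,dx .
\]
This is at most $\vol(X)$, and it is at least $\vol(X)-\sum_{k=1}^d\int_X(1-\rho_k(x_k))\,dx$. The boxes have disjoint interiors, so the total loss is at most $d\cdot\eps/d=\eps$.
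\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Let $m=\opt(I)$. Take the packing of Lemma~\ref{lem:group}(b), without the items that have a side in $(\mu,\lambda]$. Regard each exact item as a type of its own. Then every bin has at most $r$ types. Apply Lemmas~\ref{lem:disc} and~\ref{lem:sample} to the bins independently. All exact items are kept.

Let $W_\theta\ge V_\theta$ be the original volume of the boxes of type $\theta$. Then $\E B_\theta\le W_\theta$ and $\sum_\theta(W_\theta-\E B_\theta)\le2\eps m$. Each $B_\theta$ is a sum of $m$ independent variables with values in $[0,1]$, so $\E|B_\theta-\E B_\theta|\le\sqrt m$. The expected deficit is therefore at most $2\eps m+r\sqrt m\le3\eps m+r^2/\eps$. Some outcome is at least this good.
\end{proof}

\subsection{Packing Algorithm}

\begin{lemma}\label{lem:convert}
Given a packing of all exact items and some blocks into $m$ bins with deficit $\Delta$, we can pack $I$ into at most
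\[
m+7^d\big(\Delta+\eps m+2\eps\opt(I)+r+1\big)
\]
bins. If the given bins are guillotinable, so are the new ones.
\end{lemma}

\begin{proof}
Fill the blocks of each type one after another with the items of that type. A block without free axes takes one item. For any other block, apply Lemma~\ref{lem:fill} to its cross-section, scaled by $1/\eta$. Unless the items run out, the enlarged items fill all but a fraction $(2d+1)\mu/\eta\le\eps$ of the block.

So the remaining items of type $\theta$ have volume at most $\max(V_\theta-B_\theta,0)+\eps B_\theta$. These bounds sum to at most $\Delta+\eps m$. Pack the remaining and the discarded items by Lemma~\ref{lem:vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aptas}]
A \emph{configuration} is a multiset of blocks that fits into one bin. It has at most $\eta^{-d}$ blocks. To test whether a multiset fits, we try all ways of assigning a separating axis and an order to each pair of blocks, and we compute longest paths on each axis. So all configurations can be listed in time $O_\eps(1)$.

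Let $B_\theta(Q)$ be the volume of the blocks of type $\theta$ in configuration $Q$. We solve the linear program
\[
\min\ \sum_Qx_Q+7^d\sum_\theta y_\theta\quad\text{subject to}\quad\sum_QB_\theta(Q)\,x_Q+y_\theta\ge V_\theta\ \text{ for all }\theta,\qquad x,y\ge0 .
\]
By Theorem~\ref{thm:struct}, its optimum is at most $(1+O(\eps))\opt(I)+O_\eps(1)$.

A basic optimal solution has at most $r$ positive variables. Taking $\lceil x_Q\rceil$ copies of each $Q$ gives $m\le\sum_Qx_Q+r$ bins with deficit $\Delta\le\sum_\theta y_\theta$. Lemma~\ref{lem:convert} then gives $(1+O(\eps))\opt(I)+O_\eps(1)$ bins. Once the chains are known, the running time is dominated by sorting.
\end{proof}

Theorem~\ref{thm:aptas} also gives an APTAS for $d$-dimensional strip packing when the $(d-1)$-dimensional bases are $\delta$-skewed and the heights are arbitrary in $(0,1]$. Assume $\delta\le\eps$ and use bins of height $H=1/\delta$. After scaling, the items are $\delta$-skewed. A strip packing of height $z$ yields at most $z/(H-1)+1$ such bins: group the items by the interval of length $H-1$ in which they start. Stacking the bins found by $\blockPack$ therefore gives height $(1+O(\eps))z+O_\eps(1)$.

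\section{Rectangles of Small Area}\label{sec:plane}

In this section $d=2$, and $v(i)$ is the area of rectangle $i$.

\subsection{Reduction to Large Items}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Let $I$ be any set of rectangles. Follow Section~\ref{sec:round} with $w=3$, and declare the rectangles with two long sides exact. The other remaining rectangles form three classes, with long axes $\emptyset$, $\{1\}$ and $\{2\}$. Each class is totally ordered on its long axes, so no assumption on $I$ is needed.

Theorem~\ref{thm:struct} gives an instance $J$ that consists of the exact items and at most $n/\eta^2$ blocks of each type. It satisfies $\opt(J)\le\opt(I)$ and has deficit $O(\eps)\opt(I)+O_\eps(1)$. All rectangles of $J$ are $\eta$-large, and $\eta$ is one of finitely many values determined by $\eps$.

Suppose that we can pack $J$ into $(\alpha+\eps)\opt(J)+O_\eps(1)$ bins. Lemma~\ref{lem:convert} then packs $I$ into $(\alpha+O(\alpha\eps))\opt(I)+O_\eps(1)$ bins, and it preserves guillotinability. This proves the statement about the APoG. For the algorithmic statement, we try all of the polynomially many choices for the numbers of blocks and keep the best result.
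\end{proof}

Every block has area at most $\eta\le\eps$. So if $\eps\le a$, this reduction preserves the property that all areas are at most $a$.

\subsection{Freeing a Strip}

\begin{lemma}\label{lem:strip}
Let a bin contain $\eta$-large rectangles of area at most $a$ each, and let $\sigma=\eta/5$. We can remove rectangles of total area at most $5\sqrt a$ so that the others fit into $[0,1-\sigma]\times[0,1]$ or into $[0,1]\times[0,1-\sigma]$.
\end{lemma}

\begin{proof}
Expand each rectangle by $\sigma$ on all four sides. Two rectangles are \emph{adjacent} if their expansions intersect. A \emph{horizontal crossing} is a path in the adjacency graph whose first expansion meets the left wall and whose last expansion meets the right wall. \emph{Vertical crossings} are defined in the same way.

It suffices to destroy all crossings of one direction. Suppose that no horizontal crossing survives. Consider a sequence of surviving rectangles from left to right in which consecutive ones have overlapping vertical projections. Its total width is at most $1-\sigma$, since otherwise it would be a crossing. So pushing all rectangles to the left frees a strip of width $\sigma$. The vertical case is symmetric.

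Next we orient the adjacency graph. If two rectangles are adjacent, a corner of one of them lies within $\ell_\infty$-distance $2\sigma$ of the other. Direct the edge away from the owner of such a corner.

At most four rectangles lie within distance $2\sigma$ of any point. Indeed, take a square centred at the point, with side strictly between $4\sigma$ and $\eta$, whose corners avoid the boundaries of all rectangles. Each rectangle in question contains a corner of this square in its interior. It follows that every out-degree is at most $4\cdot3=12$.

Let $\ell(i)$ be the total area of $i$ and its neighbours. Since $\sum_iv(i)\le1$,
\begin{equation}\label{eq:la}
\sum_iv(i)\ell(i)=\sum_iv(i)^2+2\sum_{i\to j}v(i)v(j)\le a+24a=25a .
\end{equation}
The \emph{length} of a path is the sum of $\ell$ over its rectangles. Put $L=5\sqrt a$.

Suppose first that some horizontal crossing has length less than $L$. Remove its rectangles and all their neighbours. These have area less than $L$. Within the bin, the expansions along a horizontal crossing join the left wall to the right wall, and those along a vertical crossing join the bottom to the top. Two such sets intersect. So every vertical crossing contains a removed rectangle.

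Suppose instead that every horizontal crossing has length at least $L$. Let $D(i)$ be the least length of a path that starts at the left wall and ends at $i$, or $\infty$ if there is none. Choose $t$ uniformly from $(0,L)$, and remove every $i$ with $D(i)-\ell(i)<t\le D(i)$. On any horizontal crossing, the last rectangle has $D\ge L$, and the first rectangle with $D\ge t$ is removed. Rectangle $i$ is removed with probability at most $\ell(i)/L$. By~\eqref{eq:la}, the expected area removed is at most $25a/L=5\sqrt a$, so some value of $t$ works.
\end{proof}

\subsection{Packing Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
If $\sqrt a>1/12$, Caprara's algorithm~\cite{Cap} suffices. So let $\sqrt a\le1/12$. By the reduction above, it is enough to treat an instance $J$ of $\eta$-large rectangles of area at most $a$, where $1/\eta\in\mathbb N$.

Apply Lemma~\ref{lem:strip} to every bin of an optimal packing of $J$. Stretch the contents of each bin by the factor $1/(1-\sigma)$ in the freed direction. Each side in that direction grows by at least $\sigma\eta$, so it can be rounded up to a multiple of $\sigma\eta$.

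The rounded rectangles fit into $\opt(J)$ bins. They form at most $2/(\sigma\eta)$ classes, each with a common width or a common height. Apply Lemma~\ref{lem:group} to them, with both axes fixed and $\lambda=\eta$. We conclude that there is a packing of \emph{placeholders} into $\opt(J)$ bins with three properties.
\begin{itemize}
\item The placeholders have $O_\eps(1)$ distinct shapes.
\item Each side of a placeholder is a multiple of $\sigma\eta$ or a side of a rectangle in $J$.
\item Apart from rectangles of total area at most $(5\sqrt a+\eps)\opt(J)+O_\eps(1)$, the rectangles of $J$ can be matched to distinct placeholders in which they fit.
\end{itemize}

The algorithm tries all such sets of shapes. For each set there are $O_\eps(1)$ multisets of placeholders that fit into a bin, and the algorithm tries all multiplicities up to $|J|$ for them. This gives polynomially many packings of placeholders. For each one it computes a matching that covers the largest possible area of $J$.

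Every unmatched rectangle has a side at most $\sqrt a$. NFDH packs rectangles of total area $A$ into at most $2A/(1-\sqrt a)+3$ bins if all their heights, or all their widths, are at most $\sqrt a$~\cite[Section~2]{KS}. We apply this to the two kinds separately. The best packing found therefore has at most
\[
\Big(1+\frac{10\sqrt a+2\eps}{1-\sqrt a}\Big)\opt(J)+O_\eps(1)
\]
bins. We have $10/(1-\sqrt a)\le120/11<11$. So for small enough $\eps$ the AAR is at most $1+11\sqrt a$, including the loss in the reduction.
\end{proof}

\appendix

\section{Packing in Layers}\label{app:layers}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Take the longest prefix of volume at most $\vol(B)-2q\mu$, or the empty prefix if this number is negative. Unless the prefix is the whole list, it leaves volume at most $(2q+1)\mu$ empty. It remains to show that a nonempty set of volume $V\le\vol(B)-2q\mu$ fits into $B$. We use induction on $q$. The case $q=1$ is clear.

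Write $B=B'\times[0,b]$ and $\beta=\vol(B')$. Since $V>0$, both $b$ and $\beta$ exceed $2q\mu$. Sort the items by non-increasing last side, which we call the height. Divide them greedily into maximal runs of total base volume at most $\beta-2(q-1)\mu$. By induction, each run fits into one layer with base $B'$.

Each run except the last has base volume above $\beta-(2q-1)\mu$, and its items are at least as high as the next layer. So the layers have total height at most $\mu+V/(\beta-(2q-1)\mu)$. This is at most $b$, because
\[
(b-\mu)\big(\beta-(2q-1)\mu\big)\ge b\beta-2q\mu\ge V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
For $d=1$, Next-Fit uses at most $2v(I)+1$ bins. For $d>1$, sort the items by non-increasing height. Divide them into shortest runs of total base volume at least $1$; the last run may have less. Each run has base volume below $2$, so by induction it fits into at most $3\cdot7^{d-1}$ layers.

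Give each layer the height of the first item of its run. Summed over the runs, these heights are at most $1+v(I)$. So Next-Fit packs the layers into at most $6\cdot7^{d-1}(v(I)+1)+1\le7^d(v(I)+1)$ bins.
\end{proof}

\section{Linear Grouping}\label{app:group}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Let $g=\lceil1/(\eps\lambda^d)\rceil$. For a class $J$, measure cross-sections on the axes outside $S_J$, and let $C_J$ be their total. Then $\sum_JC_J\le v(I)/\lambda^d$.

Sort $J$ in non-increasing order. Divide it into shortest runs of cross-section at least $C_J/g$; the last run may have less. There are at most $g$ runs. Discard the first run, and discard the last item of every other run. The volume of an item is at most its cross-section, which is at most $1$. So the discarded volume is at most $\sum_J(C_J/g+g)\le\eps v(I)+r'$.

Each run after the first defines a type, whose fixed sides are those of the first item of the run. Enlarge the remaining items of the run to this type. Their total cross-section is less than $C_J/g$. This proves (a).

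For (b), take an optimal packing of $I$. Delete the items in the last run of each class. Shrink every other item of $I'$, on its fixed axes, to the type of the run after its own. Each type of class $J$ then receives cross-section at least $C_J/g$.
\end{proof}

\section{Lower Bounds}\label{app:lb}

Fix $d\ge2$, $\delta>0$ and an integer $p\ge1/\delta$. To \emph{pad} a rectangle means to give it side $1/p$ on the axes $3,\dots,d$. A packing of rectangles into $p^{d-2}m$ squares gives a packing of the padded items into $m$ bins.

\medskip\noindent\textbf{Lower Bound on APoG.}
Let $\gamma\in(0,1)$. Consider rectangles of size $\frac{1+\gamma}2\times\frac{1-\gamma}{2p}$ and their transposes. We use two facts from~\cite[Appendix~E]{KS}. First, $2p$ rectangles of each kind fit together into a unit square. Second, a guillotinable square that holds only such rectangles has packed area at most $3/4+\gamma/2$.

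Let $I$ consist of $2p^{d-1}m$ padded items of each kind. Then $I$ is $\delta$-skewed, $\opt(I)\le m$ and $v(I)=(1-\gamma^2)m$. Almost every plane parallel to the first two axes meets a guillotinable bin in a guillotinable square. So each guillotinable bin holds volume at most $3/4+\gamma/2$, and
\[
\frac{\opt_g(I)}{\opt(I)}\ge\frac{1-\gamma^2}{3/4+\gamma/2}.
\]
Letting $m\to\infty$ and then $\gamma\to0$ shows that the APoG is at least $4/3$.

\medskip\noindent\textbf{Two Large Sides.}
Pad an arbitrary instance of 2BP, and take a packing of the padded items into $m$ bins. Choose $z\in(0,1/p)$ so that no item has an endpoint in $z+\mathbb Z/p$ on the axes $3,\dots,d$. Consider the planes parallel to the first two axes whose other coordinates lie in $z+\mathbb Z/p$. Each bin meets $p^{d-2}$ of them, and each item meets exactly one. This gives a packing of the rectangles into $p^{d-2}m$ squares.

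Hence an APTAS for boxes with at most two sides above $\delta$ would give an APTAS for 2BP. By~\cite{BCKS}, there is none unless $\mathrm P=\mathrm{NP}$.

\begin{thebibliography}{99}\small

\bibitem{BCJPS} N.~Bansal, A.~Caprara, K.~Jansen, L.~Pr\"adel and M.~Sviridenko. A structural lemma in 2-dimensional packing, and its implications on approximability. In \emph{ISAAC}, 2009.

\bibitem{BCKS} N.~Bansal, J.~R. Correa, C.~Kenyon and M.~Sviridenko. Bin packing in multiple dimensions: inapproximability results and approximation schemes. \emph{Math. Oper. Res.}, 31(1):31--49, 2006.

\bibitem{BK} N.~Bansal and A.~Khan. Improved approximation algorithm for two-dimensional bin packing. In \emph{SODA}, 2014.

\bibitem{BLS} N.~Bansal, A.~Lodi and M.~Sviridenko. A tale of two dimensional bin packing. In \emph{FOCS}, 2005.

\bibitem{Cap} A.~Caprara. Packing $d$-dimensional bins in $d$ stages. \emph{Math. Oper. Res.}, 33(1), 2008.

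\bibitem{CC} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Hardness of approximation for orthogonal rectangle packing and covering problems. \emph{J. Discrete Algorithms}, 7(3), 2009.

\bibitem{CKPT} H.~I. Christensen, A.~Khan, S.~Pokutta and P.~Tetali. Approximation and online algorithms for multidimensional bin packing: a survey. \emph{Computer Science Review}, 24:63--79, 2017.

\bibitem{CGJT} E.~G. Coffman, M.~R. Garey, D.~S. Johnson and R.~E. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. \emph{SIAM J. Comput.}, 9(4), 1980.

\bibitem{DSM} E.~Dell'Arriva, L.~de~Oliveira Silva and F.~K. Miyazawa. Geometric bin packing beyond convexity: approximation schemes without augmentation. arXiv:2611.04829, 2026.

\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1(4), 1981.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4), 1998.

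\bibitem{JKKST} K.~Jansen, D.~Kar, A.~Khan, K.~V.~N. Sreenivas and M.~Tutas. Improved approximation algorithms for three-dimensional knapsack. arXiv:2503.19365, 2025.

\bibitem{JP} K.~Jansen and L.~Pr\"adel. New approximability results for two-dimensional bin packing. In \emph{SODA}, 2013.

\bibitem{JP3} K.~Jansen and L.~Pr\"adel. A new asymptotic approximation algorithm for 3-dimensional strip packing. In \emph{SOFSEM}, 2014.

\bibitem{KKR} D.~Kar, A.~Khan and M.~Rau. Improved approximation algorithms for three-dimensional bin packing. arXiv:2503.08863, 2025.

\bibitem{KR} C.~Kenyon and E.~R\'emila. A near-optimal solution to a two-dimensional cutting stock problem. \emph{Math. Oper. Res.}, 25(4):645--656, 2000.

\bibitem{KS} A.~Khan and E.~Sharma. Tight approximation algorithms for geometric bin packing with skewed items. arXiv:2105.02827, 2021. Journal version in \emph{Algorithmica}, 2023.

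\bibitem{Sch} O.~Schramm. Square tilings with prescribed combinatorics. \emph{Israel J. Math.}, 84, 1993.

\end{thebibliography}

\end{document}
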